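\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Centro-affine Poincar\'e inequalities from a midpoint inclusion]{Weighted centro-affine Poincar\'e inequalities\\ from a midpoint inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted centro-affine Poincar\'e inequality of Hu and Ivaki on intersections of caps. It applies the Pr\'ekopa--Leindler inequality to two Wulff shapes whose midpoint lies in the given body, and it needs no Bochner formula, no boundary value problem and no smoothing. The argument works for log-concave weights on arbitrary convex cones and improves the constant to the optimal one. In logarithmic coordinates, it also proves the sharp inequality of Hu and Ivaki for unconditional bodies.
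\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge2$, and let $K\subset\R^n$ be a convex body of class $C^2_+$ (that is, with $C^2$ boundary and positive Gauss curvature) having the origin as an interior point. Write $h$ for its support function and $X=Dh:\Sn\to\partial K$ for its inverse Gauss map. With $\bar g$ and $\bar\nabla$ the round metric and its connection, put
\[
\tau=\bar\nabla^2h+h\bar g,\qquad g=\frac{\tau}{h},\qquad dV_K=h\det(\tau)\,dx.
\]
Thus $g$ is the centro-affine metric and $V_K$ is the rescaled cone-volume measure. The $g$-gradient of a function $F$ is denoted by $\nabla F$.

Hu and Ivaki \cite[Thm.~1.1]{HI26a} proved the following inequality.

\begin{theorem}\label{thm:caps}
Let $w_1,\dots,w_m\in\R^n\setminus\{0\}$ and $\ell_i=\ip{X}{w_i}$, and suppose that $\Omega=\bigcap_i\{\ell_i>0\}$ is nonempty. Let $\alpha>0$ and $\beta\ge0$. Let $\omega\in C([0,\infty)^m)$ be positive and $C^2$ on $(0,\infty)^m$, where it satisfies
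\[
D^2\omega^{1/\alpha}\le0,\qquad \sum_{i=1}^m t_i\,\partial_i\log\omega(t)\ge\beta.
\]
Put $d\mu=\omega(\ell_1,\dots,\ell_m)\,dV_K$ on $\Omega$. Then every $F\in C^1(\Sn)$, with $\mu$-mean $\bar F$, satisfies
\[
\lambda_{\alpha,\beta}\int_\Omega(F-\bar F)^2\,d\mu\le\int_\Omega|\nabla F|_g^2\,d\mu,
\qquad
\lambda_{\alpha,\beta}=\frac{n-1+\alpha}{n-2+\alpha}\,(n-2+\beta).
\]
\end{theorem}

Their proof develops a weighted Bochner formula with boundary terms for the centro-affine connection. After smoothing $K$ and $F$, they exhaust $\Omega$ by smooth domains with a suitable convexity property and solve an oblique derivative problem on each of them. We obtain Theorem~\ref{thm:caps} from a stronger statement, whose proof takes about a page.

\begin{theorem}\label{thm:cones}
Let $\Gamma\subset\R^n$ be a nonempty open convex cone and let $\beta\ge0$. Let $W:\Gamma\to(0,\infty)$ be log-concave, and suppose that $r\mapsto r^{-\beta}W(rz)$ is nondecreasing on $(0,\infty)$ for each $z\in\Gamma$. Put $\Omega=X^{-1}(\Gamma)$ and $d\mu=W(X)\,dV_K$ on $\Omega$. Then every $F\in C^1(\Sn)$, with $\mu$-mean $\bar F$, satisfies
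\[
(n-1+\beta)\int_\Omega(F-\bar F)^2\,d\mu\le\int_\Omega|\nabla F|_g^2\,d\mu.
\]
\end{theorem}

The hypotheses of Theorem~\ref{thm:caps} force $\beta\le\alpha$, and
\begin{equation}\label{eq:constants}
n-1+\beta-\lambda_{\alpha,\beta}=\frac{\alpha-\beta}{n-2+\alpha}.
\end{equation}
So the new constant is strictly larger whenever $\beta<\alpha$. It is optimal for every admissible pair $(\alpha,\beta)$; see Remark~\ref{rem:sharp}.

The idea is as follows. The Wulff shapes $K_{\pm s}$ of $h(1\pm sF)$ have their Minkowski midpoint inside $K$, so they cannot both have larger weighted volume than $K$. On the other hand, $K_s$ contains the points $\bigl(1+sF-\frac{s^2}{2}(|\nabla F|_g^2+\varepsilon)\bigr)X$ when $s$ is small. Integrating along the rays of $\Gamma$ then bounds its weighted volume from below. These rays do not move with $s$, so the corners of $\Omega$ play no role.

Deriving Poincar\'e inequalities from inequalities of Brunn--Minkowski type is an established method. The use of a second-order estimate for an infimal convolution, which is what Lemma~\ref{lem:key} amounts to, goes back to Maurey \cite{Mau91} and Bobkov--Ledoux \cite{BoL00}. Colesanti \cite{Col08} obtained the unweighted inequality on the whole boundary of a convex body. Kolesnikov and Milman \cite{KM18} extended it to smooth weights by a Reilly formula, and Armeniakos and Ulivelli \cite{AU26} derived a refinement by applying Pr\'ekopa's theorem to Wulff shapes. Theorem~\ref{thm:cones} may be viewed as a version of these results in a cone.

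For products of powers of the $\ell_i$, Hu and Ivaki themselves point out that a formal differentiation of the Borell--Brascamp--Lieb inequality predicts their constant \cite[Rem.~3.26]{HI26a}. They leave this route open, because the caps move and the derivatives of the weight are singular at the faces. The closest work to ours is that of Hu \cite[Lems.~2.1 and 4.1]{Hu26}, who treats homogeneous weights on origin-symmetric bodies in polar coordinates. He smooths $F$, follows the moving normal by the inverse function theorem, and differentiates the radial function twice. Here this calculation is replaced by an inclusion, and homogeneity by a one-sided comparison along rays. The latter is what reaches the weights of Theorem~\ref{thm:caps} and gives the better constant.

The same argument proves the other principal Poincar\'e inequality of that paper \cite[Thms.~8.12 and 8.13]{HI26a}. Suppose $K$ is unconditional, that is, invariant under the coordinate reflections. On $\Omega_+=X^{-1}((0,\infty)^n)$ set
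\[
Y_i=\log X_i,\qquad p_i=\frac{x_iX_i}{h},\qquad g_{\log}=g+\sum_{i=1}^np_i\,dY_i\otimes dY_i,
\]
and let $\nabla^{\log}$ denote the $g_{\log}$-gradient.

\begin{theorem}\label{thm:log}
Let $K$ be unconditional, let $F\in C^1(\Sn)$, and let $\bar F_+$ be the $V_K$-mean of $F$ over $\Omega_+$. Then
\[
n\int_{\Omega_+}(F-\bar F_+)^2\,dV_K\le\int_{\Omega_+}|\nabla^{\log}F|_{g_{\log}}^2\,dV_K\le\int_{\Omega_+}|\nabla F|_g^2\,dV_K.
\]
The functions $p_i-\frac1n$ give equality in the first inequality. The second is strict unless $F$ is constant on $\Omega_+$.
\end{theorem}

For unconditional $F$, summing over the orthants gives the Poincar\'e inequality on $\Sn$ with constant $n$, due to Kolesnikov and Milman \cite{KM22}, together with the fact that only constants give equality. See \cite{HI26b} for its extension to functions without symmetry. The use of the Pr\'ekopa--Leindler inequality in logarithmic coordinates is taken from \cite{BL95,Sar15}.

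Apart from the basic facts recalled in the next section, the Pr\'ekopa--Leindler inequality is the only result that we use without proof.

\section{Background}

The one-homogeneous function $h$ is $C^2$ on $\R^n\setminus\{0\}$. For $x\in\Sn$, its Hessian $D^2h(x)$ annihilates $x$ and restricts to the positive definite form $\tau$ on $x^\perp$. The map $X$ is a $C^1$ diffeomorphism, with $dX=\tau$ and $\ip{X(x)}{x}=h(x)$; see \cite[Sec.~2.5]{Sch14}. Hence $(r,x)\mapsto rX(x)$ has Jacobian $r^{n-1}h\det(\tau)$, and for measurable $f\ge0$,
\begin{equation}\label{eq:polar}
\int_{\R^n}f\,dz=\int_{\Sn}\int_0^\infty f(rX)\,r^{n-1}\,dr\,dV_K.
\end{equation}

We need the Pr\'ekopa--Leindler inequality \cite{Lei72,Pre73}, \cite[Sec.~7.1]{Sch14} only at the midpoint and for sets.

\begin{theorem*}
Let $\nu$ be a measure on $\R^n$ with a log-concave density. If $A,A_+,A_-$ are Borel sets of finite measure and $\frac12(A_++A_-)\subset A$, then
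\begin{equation}\label{eq:PL}
\nu(A_+)\,\nu(A_-)\le\nu(A)^2.
\end{equation}
\end{theorem*}

The metric $g$ enters through the function
\[
c(x,y)=1-\frac{\ip{X(x)}{y}}{h(y)},\qquad x,y\in\Sn.
\]
It is continuous and nonnegative. It vanishes exactly when $y=x$, because $x$ is the only outer unit normal at $X(x)$. Let $v=y-\ip{x}{y}x\in T_x\Sn$. Since
\[
h(y)\,c(x,y)=h(y)-h(x)-\ip{Dh(x)}{y-x},
\]
Taylor's formula and the uniform continuity of $D^2h$ near $\Sn$ give
\begin{equation}\label{eq:taylor}
c(x,y)=\tfrac12\,g_x(v,v)+o(|y-x|^2)\qquad\text{uniformly as }|y-x|\to0.
\end{equation}

\section{Poincar\'e inequalities on intersections of caps}

The following lemma is applied in this section with $M=\Sn$ and $(c_*,g_*)=(c,g)$. We state it for a general pair so that it can be used again in Section~\ref{sec:log}.

\begin{lemma}\label{lem:key}
Let $M\subset\Sn$ be compact and let $g_*$ be a continuous Riemannian metric near $M$. Let $c_*:M\times M\to[0,\infty)$ be continuous, vanish exactly on the diagonal, and satisfy \eqref{eq:taylor} with $g_*$ in place of $g$. Given $F\in C^1(\Sn)$ and $\varepsilon>0$, set
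\[
a=|dF|_{g_*}^2+\varepsilon,\qquad f_s=sF-\tfrac12s^2a.
\]
Then there is $\theta\in(0,1)$ such that, for all sufficiently small $|s|$,
\begin{equation}\label{eq:key}
f_s(x)\le sF(y)+\theta\,c_*(x,y)\qquad\text{for all }x,y\in M.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $|dF|_{g_*}^2+\varepsilon/2\le\theta a$ on $M$. Uniformly as $|y-x|\to0$, we have $F(y)-F(x)=dF_x(v)+o(|y-x|)$, and $g_*(v,v)$ is comparable to $|y-x|^2$. By the Cauchy--Schwarz inequality and \eqref{eq:taylor}, there is therefore $\delta>0$ such that
\[
(F(x)-F(y))^2\le2\theta\,a(x)\,c_*(x,y)\qquad\text{when }|y-x|<\delta.
\]
For such pairs and every $s$, the arithmetic-geometric mean inequality gives
\[
s(F(x)-F(y))\le\tfrac12s^2a(x)+\theta\,c_*(x,y),
\]
which is \eqref{eq:key}. On the compact set of pairs with $|y-x|\ge\delta$, the function $c_*$ has a positive lower bound, so \eqref{eq:key} holds there once $|s|$ is small.
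\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The concave function $\log W$ is continuous and lies below an affine function. Hence $\mu$ is finite, and the measure $d\nu=\mathbf 1_\Gamma W\,dz$, which has a log-concave density, is finite on bounded sets. We may assume that $\int_\Omega F\,d\mu=0$. Fix $\varepsilon>0$, and take $a=|\nabla F|_g^2+\varepsilon$, $f_s$ and $\theta$ from Lemma~\ref{lem:key}.

For small $|s|$, the set
\[
K_s=\{z\in\R^n:\ \ip{z}{y}\le h(y)(1+sF(y))\ \text{ for all }y\in\Sn\}
\]
is compact and convex, and it contains the origin. Adding the defining inequalities shows that $\frac12(K_s+K_{-s})\subset K$. By \eqref{eq:PL},
\begin{equation}\label{eq:midpoint}
\nu(K_s)\,\nu(K_{-s})\le\nu(K)^2.
\end{equation}

Put $\rho_s=1+f_s$, so that $\rho_s\ge\theta$ for small $|s|$. By \eqref{eq:key}, for all $x,y\in\Sn$,
\[
\frac{\ip{\rho_s(x)X(x)}{y}}{h(y)}=\rho_s(x)\bigl(1-c(x,y)\bigr)\le1+f_s(x)-\theta\,c(x,y)\le1+sF(y).
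\]
Thus $K_s$ contains the segment from $0$ to $\rho_s(x)X(x)$ for every $x$.

On $\Omega$ we have $W(rX)\ge r^\beta W(X)$ for $r\ge1$, and the reverse inequality for $r\le1$. So \eqref{eq:polar} gives, whatever the sign of $\rho_s-1$,
\begin{align*}
\nu(K_s)-\nu(K)&\ge\int_\Omega\int_1^{\rho_s}W(rX)\,r^{n-1}\,dr\,dV_K
\ge\int_\Omega\frac{\rho_s^{\,n+\beta}-1}{n+\beta}\,d\mu\\
&=\frac{s^2}{2}\int_\Omega\bigl((n-1+\beta)F^2-a\bigr)\,d\mu+O(|s|^3).
\end{align*}
The term of first order vanishes because $F$ has mean zero. If the last integral were positive, both $\nu(K_s)$ and $\nu(K_{-s})$ would exceed $\nu(K)$ for small $s\ne0$, contradicting \eqref{eq:midpoint}. Hence
\[
(n-1+\beta)\int_\Omega F^2\,d\mu\le\int_\Omega\bigl(|\nabla F|_g^2+\varepsilon\bigr)\,d\mu.
\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:caps}]
Take
\[
\Gamma=\{z:\ \ip{z}{w_i}>0\text{ for all }i\},\qquad W(z)=\omega(\ip{z}{w_1},\dots,\ip{z}{w_m}).
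\]
The function $W^{1/\alpha}$ is positive and concave, so $W$ is log-concave. The second condition on $\omega$ gives $r\frac{d}{dr}\log W(rz)\ge\beta$, so $r^{-\beta}W(rz)$ is nondecreasing. Theorem~\ref{thm:cones} now yields the inequality with constant $n-1+\beta$.

By \eqref{eq:constants}, it remains to check that $\beta\le\alpha$. Fix $z\in\Gamma$ and let $\phi(r)=W(rz)^{1/\alpha}$. Concavity gives $0<\phi(r)\le\phi(1)+(r-1)\phi'(1)$ for all $r>0$. Letting $r\to0$, we find $\beta\le\alpha\,\phi'(1)/\phi(1)\le\alpha$.
\end{proof}

\begin{remark}\label{rem:sharp}
The constant $n-1+\beta$ cannot be increased in either theorem. Let $E_1,\dots,E_n$ be the standard basis. Take $K$ to be the unit ball, $m=1$, $w_1=E_n$ and $\omega(t)=t^\beta$. The hypotheses of Theorem~\ref{thm:caps} hold for every positive $\alpha\ge\beta$, and $F=x_1$ has mean zero. The divergence theorem for $z_1z_n^\beta E_1$ on the upper half-ball gives $\int_\Omega x_1^2\,d\mu=\mu(\Omega)/(n+\beta)$. Therefore
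\[
\int_\Omega|\nabla F|_g^2\,d\mu=\int_\Omega(1-x_1^2)\,d\mu=(n-1+\beta)\int_\Omega F^2\,d\mu.
\]
\end{remark}

\section{The logarithmic centro-affine inequality}\label{sec:log}

In this section $K$ is unconditional. If $R_i$ is the reflection in $E_i^\perp$, then $X(R_ix)=R_iX(x)$. Hence $X_i(x)=0$ when $x_i=0$, while $2p_i(x)=c(R_ix,x)>0$ when $x_i\ne0$. It follows that $\Omega_+=\Sn\cap(0,\infty)^n$, and that on this set $p_i>0$ and $\sum_ip_i=1$.

Write $Y=(Y_1,\dots,Y_n)$, $p=(p_1,\dots,p_n)$ and $\xi=(1,\dots,1)$. The map
\[
(t,x)\mapsto Y(x)+t\xi=\log\bigl(e^tX(x)\bigr)
\]
is a homeomorphism from $\R\times\Omega_+$ onto $\R^n$. The role of $c$ is now played by
\[
c_{\log}(x,y)=\ip{p(y)}{Y(y)-Y(x)},\qquad x,y\in\Omega_+.
\]

\begin{lemma}\label{lem:clog}
The pair $(c_{\log},g_{\log})$ satisfies the hypotheses of Lemma~\ref{lem:key} on every compact set $M\subset\Omega_+$.
\end{lemma}

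\begin{proof}
Let $b_i=X_i(x)/X_i(y)-1$. Then $\sum_ip_i(y)b_i=-c(x,y)$, and so
\[
c_{\log}(x,y)=c(x,y)+\sum_{i=1}^np_i(y)\bigl(b_i-\log(1+b_i)\bigr).
\]
The sum is nonnegative, so $c_{\log}$ is positive off the diagonal. Uniformly on $M$ we have $b_i=-dY_i(v)+o(|y-x|)$. The sum therefore equals $\frac12\sum_ip_i(x)\,dY_i(v)^2+o(|y-x|^2)$, and the required expansion follows from \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
\emph{The inequalities.} For $R>0$, let
\[
D_R=\{u\in\R^n:\ u_i-u_j<R\text{ for all }i,j\},\qquad\Omega_R=Y^{-1}(D_R).
\]
The set $D_R$ is convex and invariant under translation along $\xi$. On $\Omega_R$ each $X_j$ is at least $e^{-R}|X|/\sqrt n$, so the closure $M$ of $\Omega_R$ is a compact subset of $\Omega_+$. Subtract from $F$ its mean over $\Omega_R$, fix $\varepsilon>0$, and take $a=|\nabla^{\log}F|_{g_{\log}}^2+\varepsilon$ and $f_s$ from Lemma~\ref{lem:key}. Consider the open sets
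\[
B_s=\{Y(x)+t\xi:\ x\in\Omega_R,\ t<f_s(x)\}\subset D_R.
\]
If $|s|$ is small, $u=Y(x)+t\xi\in B_s$ and $y\in\Omega_R$, then \eqref{eq:key} gives
\[
\ip{p(y)}{u-Y(y)}=t-c_{\log}(x,y)<sF(y).
\]
A point $u\in\frac12(B_s+B_{-s})$ lies in $D_R$, so $u=Y(y)+t'\xi$ for some $y\in\Omega_R$ and $t'\in\R$. Averaging the last inequality for $s$ and $-s$ at this $y$ shows that $t'<0$. Thus $\frac12(B_s+B_{-s})\subset B_0$.

The measure $d\nu=e^{u_1+\dots+u_n}\,du$ has a log-concave density, and it corresponds to Lebesgue measure under $z_i=e^{u_i}$. By \eqref{eq:polar},
\[
\nu(B_s)=\frac1n\int_{\Omega_R}e^{nf_s}\,dV_K=\nu(B_0)+\frac{s^2}{2}\int_{\Omega_R}(nF^2-a)\,dV_K+O(|s|^3).
\]
As before, \eqref{eq:PL} shows that the last integral is not positive. Letting $\varepsilon\to0$ and then $R\to\infty$ gives the first inequality, since $\Omega_R$ increases to $\Omega_+$.

Because $p_i>0$ and $dY$ is injective, the form $g_{\log}-g$ is positive definite. Hence $|\nabla^{\log}F|_{g_{\log}}<|\nabla F|_g$ wherever $dF\ne0$. As $\Omega_+$ is connected, this proves the second inequality and the statement about its strictness.

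\emph{Equality for $p_i$.} We first compute the gradient of $p_i$; the resulting formulas also appear in \cite[Sec.~8]{HI26a}. We have
\[
dp_k=p_k\,dY_k+X_k\,d(x_k/h),\qquad\sum_kd(x_k/h)\otimes dX_k=g,
\]
and therefore
\begin{equation}\label{eq:glog}
g_{\log}=\sum_kdp_k\otimes dY_k.
\end{equation}
Since $\ip{x}{dX}=0$, the image of $dY$ is $p^\perp$. So there is a tangent field $Z$ with $dY(Z)=E_i-p_i\xi$, or equivalently $dX(Z)=X_iE_i-p_iX$. By \eqref{eq:glog} and $\sum_kdp_k=0$, we have $Z=\nabla^{\log}p_i$. Define the zero-homogeneous $C^1$ function $P$ on $\R^n\setminus\{0\}$ by $P(rX)=p_i$. Then
\[
|\nabla^{\log}p_i|_{g_{\log}}^2=dp_i(Z)=X_i\,\partial_iP(X).
\]

Apply the divergence theorem on $K\cap(0,\infty)^n$ to the Lipschitz fields $z_iE_i$ and $z_iP(z)E_i$. Neither has flux through the coordinate hyperplanes, and the area element of $\partial K$ is $dV_K/h$. Using \eqref{eq:polar}, we obtain
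\[
\frac1n\int_{\Omega_+}dV_K=\int_{\Omega_+}p_i\,dV_K,\qquad
\frac1n\int_{\Omega_+}\bigl(p_i+|\nabla^{\log}p_i|_{g_{\log}}^2\bigr)\,dV_K=\int_{\Omega_+}p_i^2\,dV_K.
\]
The first identity says that $p_i$ has mean $\frac1n$. The second then becomes
\[
\int_{\Omega_+}|\nabla^{\log}p_i|_{g_{\log}}^2\,dV_K=n\int_{\Omega_+}\Bigl(p_i-\frac1n\Bigr)^2\,dV_K.\qedhere
\]
\end{proof}

\begin{remark}
Let $\psi(u)=\log\|(e^{u_1},\dots,e^{u_n})\|_K$, where $\|\cdot\|_K$ is the gauge of $K$. Then $D\psi(Y)=p$, so by \eqref{eq:glog} the metric $g_{\log}$ is the pullback of $D^2\psi$. Projecting $Y$ onto $\xi^\perp$ carries $V_K$ to a multiple of $e^{-n\psi}\,du$. In these coordinates, the first inequality of Theorem~\ref{thm:log} is the Brascamp--Lieb variance inequality \cite{BL76} for the potential $n\psi$, and the $p_i=\partial_i\psi$ are its usual extremals. The proof above does not use this identification.
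\end{remark}

\end{document}
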